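\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=.9in]{geometry}

\newcommand{\cnum}{\mathbb{C}}
\newcommand{\nbigp}{\mathcal{P}}
\newcommand{\nbigh}{\mathcal{H}}
\newcommand{\nbige}{\mathcal{E}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\partial_{\bar z}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\tp}[1]{{}^{t}\!#1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Compatible harmonic metrics of generically regular semisimple\\
Higgs bundles by the direct method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

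\begin{abstract}
We give a short proof of the theorem of Li and Mochizuki on the existence of harmonic metrics compatible with a non-degenerate symmetric pairing, for generically regular semisimple Higgs bundles on arbitrary Riemann surfaces. The metric is found by minimizing the $L^2$-norm of the left hand side of the Hitchin equation. One argument covers compact and non-compact surfaces, and it quotes no result on non-linear equations. We also recover their uniqueness theorem on punctured surfaces without using filtered bundles.
\end{abstract}

\section{Introduction}

\subsection{Harmonic metrics}

Consider a Higgs bundle $(E,\delbar_E,\theta)$ of rank $r$ on a connected Riemann surface $X$. For a Hermitian metric $h$ of $E$, write $R(h)$ for the curvature of the Chern connection and $\theta_h^{\dagger}$ for the adjoint of $\theta$. A harmonic metric is a smooth solution $h$ of the Hitchin equation
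\[
 R(h)+[\theta,\theta_h^{\dagger}]=0.
\]
For compact $X$, Hitchin \cite{Hitchin} and Simpson \cite{s1} showed that a solution exists precisely when the Higgs bundle is polystable of degree $0$. There are analogous criteria for tame and wild Higgs bundles on punctured compact surfaces \cite{s2,Biquard-Boalch,Mochizuki-KH}. Li and Mochizuki \cite{LM} found a sufficient condition which applies to every $X$ and imposes nothing at infinity.

\subsection{Symmetric pairings and the existence theorem}

By a non-degenerate symmetric pairing of $(E,\delbar_E,\theta)$ we mean a holomorphic, fiberwise non-degenerate, symmetric bilinear form $C$ on $E$ for which $\theta$ is self-adjoint. A Hermitian metric is compatible with $C$ if it makes the isomorphism $E\simeq E^{\lor}$ given by $C$ an isometry. The Higgs bundle is generically regular semisimple if $\theta$ has $r$ distinct eigenvalues at some point. The discriminant being holomorphic, this then holds outside a closed discrete subset.

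Our purpose is to give a simpler proof of the main theorem of \cite{LM}, which is Theorem 1.5 there.

\begin{thm}[Li--Mochizuki; Theorem \ref{thm;existence}]
\label{thm;intro}
On any Riemann surface, if $C$ is a non-degenerate symmetric pairing of a generically regular semisimple Higgs bundle, then some harmonic metric of the Higgs bundle is compatible with $C$.
\end{thm}

The only earlier proof known to us is the original one. For compact $X$, it verifies polystability and applies the Hitchin--Simpson theorem. For non-compact $X$, it solves Dirichlet problems on an exhaustion by Donaldson's theorem \cite{Donaldson-boundary}, as extended to Higgs bundles in \cite{LM2}. It then bounds the solutions by Simpson's main estimate \cite{s2,s5} and linear algebra, and passes to the limit by a convergence result of \cite{LM2}. The later existence results \cite{LM4,Ma} also use exhaustion.

The proof below needs none of these four theorems, and it has no case distinction. For a sufficiently large conformal metric $g$ of $X$, we minimize
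\[
 \int_X\bigl|R(h)+[\theta,\theta^{\dagger}_h]\bigr|_{h,g}^2\,d\mathrm{vol}_g
\]
over the compatible metrics $h$ on the whole of $X$. Two elementary properties of a symmetric matrix $f$ with distinct eigenvalues make this work.
\begin{itemize}
\item It preserves no non-zero isotropic subspace. This gives a local bound for $h$ in terms of the integral alone, so a minimizer exists.
\item It commutes with no non-zero skew-symmetric matrix. At a minimizer, $R(h)+[\theta,\theta^{\dagger}_h]$ is skew-symmetric and commutes with $\theta$, so it vanishes.
\end{itemize}
The analytic tools are the Sobolev embeddings, interior regularity for $\del/\del\bar z$, and the maximum principle for subharmonic functions. The whole proof is in \S\ref{section;existence}.

\begin{rem}
The discovery that the pairing and regular semisimplicity together force a local bound on harmonic metrics is due to Li and Mochizuki. So is the use of the maximum principle around the points where eigenvalues collide. On compact surfaces, the functional is the one minimized by Hitchin {\rm\cite{Hitchin}}, following Donaldson {\rm\cite{Donaldson-NS}}; see also {\rm\cite{FWX}}. They need Uhlenbeck's compactness theorem and stability, which are replaced here by Proposition {\rm\ref{prop;estimate}}.

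The formulas {\rm(\ref{eq;trace})}, {\rm(\ref{eq;log})} and {\rm(\ref{eq;two})} are versions of {\rm\cite[Lemma 3.1]{s1}}. The barrier in Lemma {\rm\ref{lem;scalar}} is that of Ahlfors {\rm\cite{Ahlfors}}. Lemma {\rm\ref{lem;gap}} is a pointwise analogue of the construction of destabilizing subsheaves in {\rm\cite{UY}}. The cut-off argument in {\rm\S\ref{subsection;end}} is classical {\rm\cite{Yau}}, and it is applied in the same way to biharmonic maps in {\rm\cite{NUG}}.
\hfill\qed
\end{rem}

\subsection{Uniqueness}

The local estimate also gives a direct proof of the following result.

\begin{thm}[Theorem \ref{thm;uniqueness}]
Assume in addition that $X=\Xbar\setminus D$, with $\Xbar$ compact and $D$ finite or empty. If near each point of $D$ we have $\theta=f\,dz/z$ with the differences of the eigenvalues of $f$ bounded away from $0$, then the metric in Theorem {\rm\ref{thm;intro}} is unique.
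\end{thm}

This contains the uniqueness proved in \cite{LM} for compact $X$. It also contains \cite[Theorem 1.9]{LM}, which is deduced there from a classification by good filtered extensions. We do not reprove that classification.

\section{Existence of compatible harmonic metrics}
\label{section;existence}

\subsection{Preliminaries from linear algebra}

\subsubsection{Compatible metrics of $\cnum^r$}

We equip $\cnum^r$ with the bilinear form $\tp{u}\,v$, and call a subspace isotropic if the form vanishes on it. The Hermitian metric $v^{\ast}Hu$ is compatible with this form exactly when $H$ belongs to
\[
 \nbigp=\bigl\{H=H^{\ast}>0\,\big|\,\tp{H}=H^{-1}\bigr\}.
\]
This is a closed set of matrices, on which $\tr H$ bounds both $H$ and $H^{-1}$. The logarithm identifies $\nbigp$ with the real vector space of Hermitian skew-symmetric matrices.

Given $H\in\nbigp$, we put $\xi^{\dagger}=H^{-1}\xi^{\ast}H$ and $|\xi|_H^2=\tr(\xi\xi^{\dagger})$ for a matrix $\xi$. We write $|\xi|$ for $|\xi|_I$. Since $\tp{H}=H^{-1}$, the operation $\dagger$ commutes with transposition. Throughout, $\epsilon=2^{-r}$.

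\begin{lem}
\label{lem;gap}
Let $H\in\nbigp\setminus\{I\}$ have eigenvalues $\lambda_1\geq\cdots\geq\lambda_r$, with a corresponding unitary base of eigenvectors $v_1,\ldots,v_r$. For some $1\leq m<r$, the span of $v_1,\ldots,v_m$ is isotropic and $\lambda_m^2/\lambda_{m+1}\geq\lambda_1^{1+\epsilon}$.
\end{lem}
\pf
The spectrum is invariant under inversion, so $\lambda_1>1>\lambda_r$. The numbers $t_j=1-(2^{j-1}-1)\epsilon$ $(1\leq j\leq r)$ are positive, with $t_1=1$ and $2t_j-t_{j+1}=1+\epsilon$. Take the largest $m$ such that $\lambda_m\geq\lambda_1^{t_m}$. Then $\lambda_m>1$, hence $m<r$, and $\lambda_m^2/\lambda_{m+1}\geq\lambda_1^{2t_m-t_{m+1}}=\lambda_1^{1+\epsilon}$. As $H$ preserves the bilinear form, $(\lambda_i\lambda_j-1)\,\tp{v_i}v_j=0$. Thus $\tp{v_i}v_j=0$ for $i,j\leq m$.
\hfill\qed

\subsubsection{Regular semisimple symmetric matrices}

\begin{lem}
\label{lem;regular}
A symmetric matrix $f$ with distinct eigenvalues preserves no non-zero isotropic subspace, and every matrix commuting with $f$ is symmetric.
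\end{lem}
\pf
The eigenlines of $f$ are mutually orthogonal for the non-degenerate form $\tp{u}\,v$, so none is isotropic. A non-zero invariant subspace contains one of them. A matrix commuting with $f$ is a polynomial in $f$.
\hfill\qed

\vspace{.1in}
For $H\in\nbigp$ and any matrix $f$, put $f_{ij}=v_i^{\ast}fv_j$, where $(v_i)$ is a unitary base of eigenvectors of $H$ as above. Then
\begin{equation}
\label{eq;entries}
 \tr\bigl(H[f,f^{\dagger}]\bigr)
 =\sum_{i,j}\Bigl(\frac{\lambda_i^2}{\lambda_j}-\lambda_i\Bigr)|f_{ij}|^2
 \geq-|f|^2\tr H.
\end{equation}
The key point is that the left hand side grows faster than $\tr H$ in the regular semisimple case.

\begin{prop}
\label{prop;growth}
For a compact set $S$ of symmetric matrices with distinct eigenvalues, there are $a,b>0$ such that
\begin{equation}
\label{eq;growth}
 \tr\bigl(H[f,f^{\dagger}]\bigr)\geq a(\tr H)^{1+\epsilon}-b\tr H
 \qquad(f\in S,\ H\in\nbigp).
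\end{equation}
\end{prop}
\pf
Consider $f\in S$, $1\leq m<r$, and a unitary base $(v_i)$ whose first $m$ vectors span an isotropic subspace $W$. The sum $\sigma=\sum_{i\leq m<j}|v_i^{\ast}fv_j|^2$ vanishes only if $f^{\ast}W\subset W$, which Lemma \ref{lem;regular} for $f^{\ast}$ excludes. These data form a compact set, so $\sigma\geq\sigma_0$ for a constant $\sigma_0>0$.

For $H\neq I$, take $m$ from Lemma \ref{lem;gap}. We have $\lambda_i^2/\lambda_j\geq\lambda_1^{1+\epsilon}$ whenever $i\leq m<j$. Hence the sum in (\ref{eq;entries}) is at least $\sigma_0(\tr H/r)^{1+\epsilon}-|f|^2\tr H$. Enlarging $b$ takes care of $H=I$.
\hfill\qed

\subsection{The existence theorem}

\subsubsection{Statement and notation}

\begin{thm}
\label{thm;existence}
Let $C$ be a non-degenerate symmetric pairing of a generically regular semisimple Higgs bundle $(E,\delbar_E,\theta)$ on $X$. Then the Hitchin equation has a smooth solution compatible with $C$.
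\end{thm}

We write $U(t)=\{z=x+\sqrt{-1}y\,|\,|z|<t\}$ and $U=U(1)$. We use the following standard facts on discs (see \cite[Appendix B]{McDuff-Salamon}). The second combines Weyl's lemma and the Calder\'on--Zygmund inequality.
\begin{description}
\item[(S)] $W^{1,2}\subset W^{1,4/3}\subset L^4$, and $W^{2,2}$ embeds compactly in $C^0$ and in $W^{1,4}$. For $k\geq2$, $W^{k,2}$ is a Banach algebra, stable under composition with smooth functions.
\item[(E)] If $u$ is a distribution with $\dzb u$ or $\dz u$ in $W^{k,p}_{\loc}$, where $k\geq 0$ and $1<p<\infty$, then $u\in W^{k+1,p}_{\loc}$. The $W^{1,2}$-norm of $u$ on a smaller concentric disc is bounded in terms of the $L^2$-norms of $u$ and $\dzb u$.
\end{description}

Each point of $X$ is the center of an \emph{adapted disc}. By this we mean a coordinate $z$ and a holomorphic $C$-orthonormal frame, both defined near $\overline{U}$, such that the symmetric matrix $f$ given by $\theta=f\,dz$ has distinct eigenvalues for $0<|z|\leq1$. The frame comes from the Gram--Schmidt process.

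On an adapted disc, a compatible metric $h$ is a map $H$ with values in $\nbigp$. Thus compatible metrics are the sections of a fiber bundle whose fiber is diffeomorphic to a vector space. Any such bundle has a smooth section \cite[\S6.7, \S12.2]{Steenrod}, and we fix one, $h_0$.

Let $\nbigh$ be the set of compatible metrics of class $W^{2,2}_{\loc}$. They are continuous by (S). For $h\in\nbigh$, we put on an adapted disc
\[
 A=H^{-1}\dz H\in W^{1,2},\qquad
 \del_H=\dz+[A,\,\cdot\,],\qquad
 M=\dzb A-[f,f^{\dagger}]\in L^2,
\]
so that $R(h)+[\theta,\theta_h^{\dagger}]=M\,d\bar z\wedge dz$. Differentiating $\tp{H}H=I$ shows that $A$ is skew-symmetric. Since $f$ and $f^{\dagger}$ are symmetric, $M$ is skew-symmetric too. From $\dz H=HA$ and $\dzb H=A^{\ast}H$, we get $\del_H(\xi^{\dagger})=(\dzb\xi)^{\dagger}$ and
\[
 \dz\dzb H=A^{\ast}HA+H[f,f^{\dagger}]+HM.
\]
In particular $M^{\dagger}=M$, and
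\begin{equation}
\label{eq;trace}
 \dz\dzb\tr H=\tr(A^{\ast}HA)+\tr\bigl(H[f,f^{\dagger}]\bigr)+\tr(HM).
\end{equation}
The Cauchy--Schwarz inequality gives $|\dz\tr H|^2\leq\tr H\cdot\tr(A^{\ast}HA)$ and $|\tr(HM)|\leq|M|_H\tr H$. Therefore
\begin{equation}
\label{eq;log}
 \dz\dzb\log\tr H\geq\frac{\tr\bigl(H[f,f^{\dagger}]\bigr)}{\tr H}-|M|_H.
\end{equation}

\subsubsection{Local estimate}

Let $\mathbf{1}$ denote the characteristic function of $\{|z|>1/2\}$.

\begin{lem}
\label{lem;scalar}
Suppose that a real function $u\in W^{2,2}(U)$ satisfies $\dz\dzb u\geq a\mathbf{1}e^u-\varphi$, where $a>0$ and $\|\varphi\|_{L^2(U)}\leq N$. Then $(1-|z|^2)^2e^u$ is bounded on $U$ in terms of $a$ and $N$ only.
\end{lem}
\pf
The potential $\beta(z)=\frac{2}{\pi}\int_U\log|z-\cdot\,|\,(\varphi+4)$ is continuous and satisfies $\dz\dzb\beta=\varphi+4$. By the Cauchy--Schwarz inequality, $|\beta|\leq B$ on $U$ with $B$ depending only on $N$. The function $v=u+\beta+2\log(1-|z|^2)$ attains its maximum at some $z_0\in U$, and
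\[
 \dz\dzb v\geq a\mathbf{1}e^u+4-2(1-|z|^2)^{-2}.
\]
The right hand side is lower semicontinuous. It cannot be positive at $z_0$, for then $v$ would be strictly subharmonic near a maximum. As it is positive on $\{|z|\leq1/2\}$, we get $|z_0|>1/2$, and then $(1-|z_0|^2)^2e^{u(z_0)}\leq2/a$. Now $v\leq v(z_0)$ gives $(1-|z|^2)^2e^u\leq2e^{2B}/a$.
\hfill\qed

\begin{prop}
\label{prop;estimate}
Fix an adapted disc and $N>0$. For the metrics $h\in\nbigh$ with $\int_U|M|_H^2\,dx\,dy\leq N$, the maps $H$ form a bounded subset of $W^{2,2}(U(1/2))$.
\end{prop}
\pf
In (\ref{eq;log}), use (\ref{eq;growth}) on $\{1/2\leq|z|\leq1\}$ and (\ref{eq;entries}) elsewhere. With $a,b>0$ independent of $h$, we obtain
\begin{equation}
\label{eq;main}
 \dz\dzb\log\tr H\geq a\mathbf{1}(\tr H)^{\epsilon}-b-|M|_H.
\end{equation}
Lemma \ref{lem;scalar} for $u=\epsilon\log\tr H$ bounds $H$ and $H^{-1}$ uniformly on $U(4/5)$. Hence $M$ and $\dzb A=M+[f,f^{\dagger}]$ are bounded in $L^2(U(4/5))$.

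Integrate (\ref{eq;trace}) against a cut-off function, moving $\dz\dzb$ onto the cut-off function. This bounds $A$ in $L^2(U(3/5))$, and so in $W^{1,2}(U(1/2))$ by (E). On $U(1/2)$, it follows from (S) that $A$, $\dz H=HA$ and $\dzb H=A^{\ast}H$ are bounded in $L^4$. Differentiating these two products bounds the second derivatives of $H$ in $L^2$.
\hfill\qed

\subsubsection{Existence of a minimizer}

Let $g$ be a conformal metric of $X$, locally written as $\rho|dz|^2$. For $h\in\nbigh$, the matrices $K=\rho^{-1}M$ define a global endomorphism of $E$. We put
\[
 \nbige(h)=\int_X\tr(K^2)\,d\mathrm{vol}_g=\int_X\rho^{-1}|M|_H^2\,dx\,dy.
\]
Here and below, integrands over $X$ are written in adapted discs, and do not depend on their choice.

Take a smooth proper function $\tau:X\to[0,\infty)$. Multiplying $g$ by a positive function divides both $|d\tau|_g^2$ and the integrand of $\nbige(h_0)$ by that function. We may therefore fix $g$ so that
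\begin{equation}
\label{eq;g}
 |d\tau|_g\leq1,\qquad\nbige(h_0)<\infty.
\end{equation}

\begin{lem}
\label{lem;minimizer}
The functional $\nbige$ attains a finite minimum on $\nbigh$.
\end{lem}
\pf
Take a minimizing sequence $h_j$, and cover $X$ by the subsets $U(1/2)$ of countably many adapted discs. By Proposition \ref{prop;estimate} and (S), a diagonal subsequence converges weakly in $W^{2,2}_{\loc}$, and strongly in $C^0_{\loc}$ and $W^{1,4}_{\loc}$. The limit $h$ is in $\nbigh$ because $\nbigp$ is closed. The expression
\[
 M=H^{-1}\dz\dzb H-H^{-1}(\dzb H)H^{-1}\dz H-[f,H^{-1}f^{\ast}H]
\]
shows that $H_j^{1/2}M_jH_j^{-1/2}$ tends to $H^{1/2}MH^{-1/2}$ weakly in $L^2_{\loc}$. Since $|M|_H=|H^{1/2}MH^{-1/2}|$, weak lower semicontinuity of $L^2$-norms gives $\nbige(h)\leq\liminf\nbige(h_j)$.
\hfill\qed

\subsubsection{The first variation}

From now on $h$ is a minimizer.

\begin{lem}
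\label{lem;variation}
On an adapted disc, $K$ and $\del_HK$ are in $W^{1,2}_{\loc}$, and
\begin{equation}
\label{eq;EL}
 \dzb\del_HK=[f,[f^{\dagger},K]].
\end{equation}
\end{lem}
\pf
Let $\xi\in W^{2,2}$ be skew-symmetric with compact support in $U$. If $\xi^{\dagger}=\xi$, then $He^{t\xi}$ defines a path in $\nbigh$. At $t=0$, the derivatives of $A$ and $f^{\dagger}$ along it are $\del_H\xi$ and $[f^{\dagger},\xi]$. By (S), $M$ is differentiable in $t$ as an element of $L^2$, with derivative
\[
 L\xi:=\dzb\del_H\xi-[f,[f^{\dagger},\xi]]
 =\del_H\dzb\xi-[f^{\dagger},[f,\xi]]+[M,\xi].
\]
Minimality gives $\int_U\tr(K\,L\xi)\,dx\,dy=0$. This identity is complex linear in $\xi$, and $\dagger$ preserves skew-symmetry, so it holds without the assumption $\xi^{\dagger}=\xi$.

Now take $\xi$ smooth and use the second expression for $L\xi$. The term $\tr(K[M,\xi])$ vanishes because $K$ commutes with $M$. Moving the remaining operators onto $K$, we find that the skew-symmetric distribution $\dzb\del_HK-[f,[f^{\dagger},K]]$ pairs to zero with every skew-symmetric $\xi$. This is (\ref{eq;EL}).

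The right hand side of (\ref{eq;EL}) is in $L^2$, so $\del_HK\in W^{1,2}_{\loc}$ by (E). Since $A\in L^4$ and $K\in L^2$, we have $\dz K=\del_HK-[A,K]\in L^{4/3}_{\loc}$. Thus $K\in W^{1,4/3}_{\loc}\subset L^4_{\loc}$. The same formula now gives $\dz K\in L^2_{\loc}$, so $K\in W^{1,2}_{\loc}$.
\hfill\qed

\subsubsection{Proof of Theorem \ref{thm;existence}}
\label{subsection;end}

As $K^{\dagger}=K$, we have $(\dzb K)^{\dagger}=\del_HK$ and $[K,f]^{\dagger}=[f^{\dagger},K]$. Lemma \ref{lem;variation} therefore yields
\[
 \dzb\tr(K\,\del_HK)=|\del_HK|_H^2+\bigl|[f,K]\bigr|_H^2.
\]
For a real $\chi\in C^{\infty}_c(X)$, apply Stokes' theorem to the global form $\chi^2\tr(K\,\del_HK)\,dz$. Using $2|\chi\,\dzb\chi\,\tr(K\del_HK)|\leq\chi^2|\del_HK|_H^2+|\dzb\chi|^2|K|_H^2$, we obtain
\[
 \int_X\chi^2\bigl|[f,K]\bigr|_H^2\,dx\,dy
 \leq\int_X|\dzb\chi|^2|K|_H^2\,dx\,dy
 \leq\frac14\sup_X|d\chi|_g^2\cdot\nbige(h).
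\]
Take $\chi=\psi(\tau/j)$, where $\psi\in C^{\infty}_c(\mathbb{R})$ equals $1$ on $[0,1]$, and let $j\to\infty$. The right hand side tends to $0$ by (\ref{eq;g}). Hence $[f,K]=0$ almost everywhere. By Lemma \ref{lem;regular}, $K$ is symmetric almost everywhere. It is also skew-symmetric, so $K=0$.

Thus $\dzb A=[f,f^{\dagger}]$. If $H\in W^{k,2}_{\loc}$ with $k\geq2$, then (S) and (E) give successively $A\in W^{k+1,2}_{\loc}$, $\dz H=HA\in W^{k,2}_{\loc}$, and $H\in W^{k+1,2}_{\loc}$. So $h$ is smooth, and it is a harmonic metric compatible with $C$.
\hfill\qed

\section{Complement: uniqueness on punctured surfaces}

\subsection{Diagonal matrices}

Near a puncture the eigenvalues of the Higgs field may be unbounded. We therefore need a variant of Proposition \ref{prop;growth} without compactness.

\begin{lem}
\label{lem;diagonal}
Let $S$ be the set of diagonal matrices whose diagonal entries are at mutual distance at least $\delta>0$. Then {\rm(\ref{eq;growth})} holds with constants depending only on $r$ and $\delta$.
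\end{lem}
\pf
As before, we may assume $H\neq I$. Take $m$ from Lemma \ref{lem;gap}, and put $\Pi=\sum_{i\leq m}v_iv_i^{\ast}$ and $\sigma=\sum_{i\leq m<j}|f_{ij}|^2$. Isotropy gives $\tp{\Pi}\,\Pi=0$, so the entries of $\Pi$ in the standard base satisfy $\sum\Pi_{pq}^2=0$. The $\Pi_{pp}$ are real and $\sum|\Pi_{pq}|^2=m$, whence $\sum_{p\neq q}|\Pi_{pq}|^2\geq1/2$. Since $f$ is diagonal, and in particular normal, $2\sigma=|[\Pi,f]|^2\geq\delta^2/2$.

Normality also gives $\sum(\lambda_i-\lambda_j)|f_{ij}|^2=0$, which we subtract from the sum in (\ref{eq;entries}). For $i\leq m<j$ we have $\lambda_i^2/\lambda_j\geq\lambda_1^{1+\epsilon}$, and so $\lambda_j/\lambda_i\leq\lambda_1^{-\epsilon}$. Hence
\[
 \tr\bigl(H[f,f^{\dagger}]\bigr)
 =\sum_{i,j}\frac{\lambda_i^2}{\lambda_j}\Bigl(1-\frac{\lambda_j}{\lambda_i}\Bigr)^2|f_{ij}|^2
 \geq\frac{\delta^2}{4}\lambda_1^{1+\epsilon}(1-\lambda_1^{-\epsilon})^2
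 \geq\frac{\delta^2}{4}\bigl(\lambda_1^{1+\epsilon}-2\lambda_1\bigr).
\]
It remains to use $\tr H/r\leq\lambda_1\leq\tr H$.
\hfill\qed

\subsection{The uniqueness theorem}

\begin{thm}
\label{thm;uniqueness}
In Theorem {\rm\ref{thm;existence}}, suppose that $X=\Xbar\setminus D$ with $\Xbar$ compact and $D$ finite or empty. Suppose that each $P\in D$ is the center of a coordinate $z$ for which $\theta=f\,dz/z$, with the eigenvalues of $f$ at mutual distance at least some $\delta>0$ near $P$. Then there is only one harmonic metric compatible with $C$.
\end{thm}
\pf
Let $h_1,h_2$ be two such metrics, and let $s$ be the automorphism of $E$ given locally by $H_1^{-1}H_2$. For $Q$ close to $P\in D$, use the coordinate $w=\log(z/z(Q))$, for which $\theta=f\,dw$, and a holomorphic $C$-orthonormal frame of eigenvectors of $f$ near $\{|w|\leq1\}$. By Lemma \ref{lem;diagonal}, (\ref{eq;main}) holds on this adapted disc for $H_1$ and $H_2$, with $M=0$ and with constants independent of $Q$. Lemma \ref{lem;scalar} bounds $\tr H_1(Q)$ and $\tr H_2(Q)$ uniformly. So $\tr s$ is bounded on $X$.

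On any adapted disc, let $\dagger$ refer to $H_1$. The difference of the two Hitchin equations is $\dzb(s^{-1}\del_{H_1}s)=[f,s^{-1}[f^{\dagger},s]]$. Multiplying by $s$ and taking the trace, we get
\begin{equation}
\label{eq;two}
 \dz\dzb\tr s=\bigl|(\dzb s)s^{-1/2}\bigr|_{H_1}^2+\bigl|[s,f]s^{-1/2}\bigr|_{H_1}^2.
\end{equation}
A bounded subharmonic function on $X$ extends subharmonically to $\Xbar$, and is therefore constant. Hence $[s,f]=0$, and $s$ is symmetric by Lemma \ref{lem;regular} and continuity. Since $\tp{s}\,s=I$, we have $s^2=I$. As $s$ is positive with respect to $h_1$, it is the identity.
\hfill\qed

\begin{thebibliography}{99}

\bibitem{Ahlfors}
L. V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. {\bf 43} (1938), 359--364.

\bibitem{Biquard-Boalch}
O. Biquard, P. Boalch, \emph{Wild non-abelian Hodge theory on curves}, Compos. Math. {\bf 140} (2004), 179--204.

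\bibitem{Donaldson-NS}
S. K. Donaldson, \emph{A new proof of a theorem of Narasimhan and Seshadri}, J. Differential Geom. {\bf 18} (1983), 269--277.

\bibitem{Donaldson-boundary}
S. K. Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. {\bf 8} (1992), 89--122.

\bibitem{FWX}
Y. Feng, S. Wang, B. Xu, \emph{A note on the existence of solutions to Hitchin's self-duality equations}, arXiv:2501.10976.

\bibitem{Hitchin}
N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. (3) {\bf 55} (1987), 59--126.

\bibitem{LM2}
Q. Li, T. Mochizuki, \emph{Isolated singularities of Toda equations and cyclic Higgs bundles}, arXiv:2010.06129.

\bibitem{LM}
Q. Li, T. Mochizuki, \emph{Harmonic metrics of generically regular semisimple Higgs bundles on noncompact Riemann surfaces}, Tunis. J. Math. {\bf 5} (2023), 663--711. Theorem numbers refer to arXiv:2210.08215.

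\bibitem{LM4}
Q. Li, T. Mochizuki, \emph{Higgs bundles in the Hitchin section over non-compact hyperbolic surfaces}, arXiv:2307.03365.

\bibitem{Ma}
W. Ma, \emph{Harmonic metrics of $\mathrm{SO}_0(n,n)$-Higgs bundles in the Hitchin section on non-compact hyperbolic surfaces}, arXiv:2408.15278.

\bibitem{McDuff-Salamon}
D. McDuff, D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.

\bibitem{Mochizuki-KH}
T. Mochizuki, \emph{Good wild harmonic bundles and good filtered Higgs bundles}, SIGMA {\bf 17} (2021), 068.

\bibitem{NUG}
N. Nakauchi, H. Urakawa, S. Gudmundsson, \emph{Biharmonic maps into a Riemannian manifold of non-positive curvature}, arXiv:1201.6457.

\bibitem{s1}
C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. {\bf 1} (1988), 867--918.

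\bibitem{s2}
C. T. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. {\bf 3} (1990), 713--770.

\bibitem{s5}
C. T. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES {\bf 75} (1992), 5--95.

\bibitem{Steenrod}
N. Steenrod, \emph{The topology of fibre bundles}, Princeton University Press, 1951.

\bibitem{UY}
K. Uhlenbeck, S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. {\bf 39} (1986), S257--S293.

\bibitem{Yau}
S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. {\bf 25} (1976), 659--670.

\end{thebibliography}

\end{document}
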